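# QUEUEING SYSTEMS WITH MANY SERVERS AND GENERAL SERVICE TIMES: NULL CONTROLLABILITY AND A LOGARITHMIC STAFFING LAW

Claude

*Autonomous unpublished manuscript*

Several customer classes are served, with preemption, at stations that each have of the order of $n$ servers. The speed of service depends on the class and the station. Service requirements have general distributions and are unknown to the scheduler. The fluid model is critically loaded, with complete resource pooling. We determine how much spare capacity is needed to keep the queues empty in the long run. The answer is governed by an explicit constant $\Delta$, which is positive exactly when some nonexponential class is served at two different speeds in the fluid model. If $\Delta>0$, the optimal mean queue length tends to zero with $\gamma\log n$ spare servers when $\gamma>\sigma^2/(2\Delta)$, and to infinity when $\gamma<\sigma^2/(2\Delta)$, where $\sigma^2$ is the variance rate of the incoming work. We also find, in closed form, the asymptotically optimal holding cost when the spare capacity stays bounded. If $\Delta=0$, at least $n^{1/2-o(1)}$ spare servers are needed. Thus null controllability, known as a transient property of certain networks with cycles, is generic and permanent outside the exponential case.

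## 1. Introduction.

The square-root staffing law says that a system with $n$ servers needs of the order of $\sqrt n$ spare servers if most customers are to be served at once. It goes back, in the form used here, to Halfin and Whitt [9]. See [7] for its optimality in a single station, and [2, 11] for heterogeneous servers.

Atar, Mandelbaum and Shaikhet [5] discovered an exception. In a network with exponential service times whose activity graph contains a cycle with suitable rates, all queues can be kept empty on any interval $[\varepsilon,T]$, although the load is critical. They called this *null controllability*. Atar and Shaikhet [6] obtained a weaker form of it for throughput suboptimal networks, and Shaikhet [14] proved a converse for two classes or two stations. These results concern exponential service and bounded time intervals. As pointed out in [14], the work of Stolyar and Tezcan [15] indicates that the effect cannot last. The lower bound of Atar and Gurvich [4] excludes it when the number of spare servers is bounded.

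We show that these limitations come from the exponential distribution. We keep the fluid assumptions of [5] and preemptive scheduling, and allow general service requirements, such as the lognormal ones observed in call centers [8]. Suppose that some class is not exponential and is served at two different speeds in the fluid model. No cycle is required, and one class with two stations is enough. Then the queues can be kept empty in the long run, and the square-root law is replaced by a logarithmic law with a sharp constant.

The reason is as follows. With $c$ spare servers, the workload fluctuates on the scale $n/c$ under any policy. With exponential service, the expected workload is determined by the numbers of customers present, so large fluctuations produce queues. With other distributions, the customers in service differ in their mean remaining requirements. Placing those with long remaining requirements on slow servers increases the work held in service, and the opposite placement decreases it. Both can be done with every server busy and nobody waiting. The two extremes differ by an amount of work $n\Delta$. A queue is unavoidable only when the workload exceeds this range, which happens for a fraction of time close to $\exp(-2c\Delta/\sigma^2)$.

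The main difficulty is to realize this picture. The state is a measure, and the number of customers must be held within $o(\log n)$ of the number of servers while the workload moves by amounts of order $n$. We make the service received by a customer a prescribed function of the time since its arrival and of a finite-dimensional parameter. The population is then a function of the current parameter and the input, regardless of the past of the control. One coordinate of the parameter regulates the number of customers, and another absorbs the workload. The matching lower bound comes from the dual of a transportation problem.

Several ingredients are borrowed. The workload is that of Harrison and López [10], and the triangular form of the dynamics on a tree appears in [1]. The two extreme placements are fluid analogues of the rules that give the fastest machine to the shortest or the longest expected job [16]. Preemptive scheduling with general service requirements and a fixed number of identical servers is treated in [13]. There all speeds are equal, so the effect studied here is absent.

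Section 2 contains the model and the results. Section 3 constructs the policies. Section 4 proves the lower bounds and completes the proofs. Three auxiliary lemmas are in the Appendix.

NOTATION. We write $|x|=\sum_i|x_i|$. Positive constants $C$ and $c_0$ may change from line to line. A quantity is $O(n^{-\infty})$ if it is $O(n^{-B})$ for every $B$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-\infty})$. Such a complement can be ignored in the expectation of a variable whose second moment is polynomially bounded in $n$.

We often use the following consequence of the Burkholder–Rosenthal inequality. If $K$ martingale differences have bounded conditional moments of each order, then for every $\varepsilon>0$ all their partial sums are at most $n^\varepsilon\sqrt K$ in absolute value, w.o.p. The same holds for centered Poisson sums with intensity of order $K\ge1$. Such bounds may be imposed for polynomially many sums at once.

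## 2. Setting and main results.

### 2.1. *Queueing model.*

There are finite sets $\mathcal I$ of classes and $\mathcal J$ of stations. In the $n$th system, station $j$ has $N^n_j$ servers. Class-$i$ customers arrive in a Poisson process of rate $\lambda_i^n$, and their service requirements have distribution $G_i$ with mean one. All these primitives are independent. A server of station $j$ works on class $i$ at speed $\mu_{ij}\ge0$, and $(i,j)$ is an *activity* if $\mu_{ij}>0$.

Customer $k$ has arrival time $\tau_k$ and requirement $S_k$. Its *age* $a_k(t)$ is the amount of service it has received, and it leaves when $a_k=S_k$. The system starts empty.

We assume that each $G_i$ has finite moments of all orders and a bounded continuous hazard rate $\chi_i$. This includes all phase-type and lognormal laws. Write $\bar G_i=1-G_i$ and
$$m_i(a)=\frac1{\bar G_i(a)}\int_a^\infty\bar G_i(s)\,ds,\qquad m_i^*=\sup_{a\ge0} m_i(a)\in[1,\infty].$$
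The mean remaining requirement $m_i$ is continuous and bounded away from zero. It is constant if and only if $G_i$ is exponential.

### 2.2. *Control and rescaling.*

A policy gives each customer $k$ present, of class $i$ say, a share $\psi_{kj}(t)\ge0$ of a server of each station $j$ with $\mu_{ij}>0$. The shares satisfy
$$\sum_j\psi_{kj}\le1,\qquad \sum_k\psi_{kj}\le N_j^n,\qquad \dot a_k=\sum_j\mu_{ij}\psi_{kj}.\tag{1}$$
Fractional shares are the customary idealization of rapid preemption. They do not allow a server to count as serving more than one customer in total.

Decisions may use past arrivals, past departures and independent randomization, but not the requirements of unfinished customers. Hence, given the history, these requirements are independent, each with law $G_i$ conditioned to exceed the current age. Customer $k$ leaves with intensity $\chi_i(a_k)\dot a_k$.

Let $X_i^n$ be the number of class-$i$ customers present, and let $\Psi^n_{ij}$ be the sum of their shares of station $j$. The queue lengths and the numbers of idle servers are
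$$Y_i^n=X_i^n-\sum_j\Psi_{ij}^n,\qquad Z_j^n=N_j^n-\sum_i\Psi^n_{ij}.$$
Given holding costs $h_i>0$, the optimal long-run cost is
$$V^n=\inf\ \limsup_{T\to\infty}\frac1T\int_0^TE[h\cdot Y^n(t)]\,dt,$$
where the infimum is over all policies. We omit the superscript $n$ from processes when convenient.

*Fluid model.* Assume that $\lambda^n=n\lambda+O(\sqrt n)$ and $N^n=n\nu+O(\sqrt n)$, with $\lambda_i,\nu_j>0$. We impose the heavy traffic and complete resource pooling conditions of [5]:

- The relations $\sum_j\mu_{ij}\psi_{ij}=\lambda_i$, $\sum_i\psi_{ij}\le\nu_j$ have exactly one nonnegative solution $\psi^*$ supported on the activities, and $\sum_i\psi^*_{ij}=\nu_j$ for all $j$.
- The *basic* activities, those with $\psi^*_{ij}>0$, form a spanning tree on $\mathcal I\cup\mathcal J$.

Put $x_i^*=\sum_j\psi^*_{ij}$. Call class $i$ a *one-speed* class if $\mu_{ij}$ takes the same value on all its basic activities, and a *multispeed* class otherwise.

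By linear programming duality and strict complementarity (cf. [10]), there are $y_i,z_j>0$ such that $y_i\mu_{ij}=z_j$ for basic activities and $y_i\mu_{ij}<z_j$ for the others. Normalize them by $z\cdot\nu=|\nu|$. Then
$$c_n=z\cdot N^n-y\cdot\lambda^n$$
is the spare capacity, measured in servers. It is $O(\sqrt n)$, and we assume $\liminf c_n>0$.

*Workload.* Let $i(k)$ be the class of customer $k$. Define
$$W(t)=\sum_{k\text{ present}}y_{i(k)}(S_k-a_k(t)),\qquad \xi(t)=\sum_{0<\tau_k\le t}y_{i(k)}S_k-(z\cdot N^n)\,t.$$
By (1),
$$W=\xi+I,\qquad \dot I=\sum_jz_jZ_j+\sum_{i,j}(z_j-y_i\mu_{ij})\Psi_{ij}\ge0.\tag{2}$$
The Lévy process $\xi$ does not depend on the policy. Its drift is $-c_n$ and its variance rate is $n\sigma^2(1+o(1))$, where
$$\sigma^2=\sum_i\lambda_iy_i^2\int s^2\,G_i(ds).$$

### 2.3. *Main results.*

Let $\pi_{ij}=\mu_{ij}\psi_{ij}^*/\lambda_i$ be the fraction of class-$i$ work done at station $j$. A *profile* $p$ specifies how this work is split at each age. It consists of measurable functions $p_{ij}\ge0$, indexed by the basic activities, with
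$$\sum_jp_{ij}(a)=1,\qquad\int_0^\infty p_{ij}\bar G_i\,da=\pi_{ij}.$$
Its *pace*, the time spent per unit of service, and its *value* are
$$r_i(a)=\sum_j\frac{p_{ij}(a)}{\mu_{ij}},\qquad w(p)=\sum_iy_i\lambda_i\int_0^\infty m_ir_i\bar G_i\,da.$$
In a stationary fluid run at this pace, class-$i$ ages have density $\lambda_ir_i\bar G_i$, all servers are busy, and the workload is $w(p)$.

Let $w^-$ and $w^+$ be the smallest and largest values of a profile, and put $\Delta=w^+-w^-$. Let $M_i$ be the quantile function of $m_i(A)$, where $A$ has density $\bar G_i$. Let $P_i$ be the quantile function of the variable equal to $1/\mu_{ij}$ with probability $\pi_{ij}$. By Lemma A.1,
$$\Delta=\sum_iy_i\lambda_i\int_0^{1/2}[M_i(1-u)-M_i(u)]\,[P_i(1-u)-P_i(u)]\,du.\tag{3}$$
In particular, *$\Delta>0$ if and only if some multispeed class is not exponential.*

The first result is the staffing law.

**THEOREM 2.1.** *Assume $\Delta>0$ and let $\gamma^*=\sigma^2/(2\Delta)$.*

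*(i) If $c_n/\log n\to\gamma\in[0,\gamma^*)$, then $V^n=n^{1-\gamma/\gamma^*+o(1)}$.*

*(ii) If $\liminf c_n/\log n>\gamma^*$, then $V^n\to0$.*

Note that $V^n$ is not rescaled. The next result solves the control problem when the spare capacity is bounded. Put $h^*=\min_ih_i/(y_im_i^*)$.

**THEOREM 2.2.** *Assume $\Delta>0$ and $c_n\to c\in(0,\infty)$. Then*
$$\lim_{n\to\infty}\frac{V^n}n=h^*\,\frac{\sigma^2}{2c}\,\exp\Big(-\frac{2c\Delta}{\sigma^2}\Big).$$

The third result covers, in particular, the Halfin–Whitt regime $c_n\sim\beta\sqrt n$ with any $\beta>0$.

**THEOREM 2.3.** *Assume $\Delta>0$ and $c_n\ge(\log n)^4$. Then $V^n=O(n^{-\infty})$. Moreover, for every $B>0$ there are policies under which*
$$P\big(Y^n(t)=0\text{ for all }t\in[1,n^B]\big)\to1.$$

Finally, when $\Delta=0$ the exponent $1/2$ cannot be lowered.

**THEOREM 2.4.** *Assume $\Delta=0$. For every $\varepsilon\in(0,1)$ and all large $n$,*
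$$V^n\ge n^{1-\varepsilon}/c_n-\sqrt n.$$
*In particular, $V^n\to\infty$ if $c_n\le n^b$ for some $b<1/2$.*

### 2.4. *Discussion.*

Up to a change of time scale, Theorem 2.2 concerns the nondegenerate slowdown regime of [3]. For exponential service in that regime, the optimal queued workload is a reflected Brownian motion [4]. The stationary mean of that process accounts for the factor $\sigma^2/(2c)$. General service requirements change the answer in two ways. Customers are best left waiting at an age where $m_i$ is largest, which gives $m_i^*$. In addition, the first $n\Delta$ units of excess work need not wait at all, which gives the exponential factor.

As an example, take one class and two stations with speeds $\mu_1>\mu_2$, each doing half of the work. Then
$$\gamma^*=\frac{\mu_1+\mu_2}{4(\mu_1-\mu_2)}\cdot\frac{E[S^2]}{E\,|m(A)-\operatorname{median}m(A)|}.$$
For $\mu_1=2\mu_2$ and Erlang requirements with two phases, $\gamma^*\approx12.4$. For exponential requirements in the same network, Theorem 2.4 applies. The size of this constant shows that the comparison with square-root staffing is an asymptotic one.

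The policies rely on preemption, and we make no claim about nonpreemptive scheduling. We also do not treat renewal arrivals, which are allowed in [5].

## 3. The upper bound.

In this section we assume $\Delta>0$ and fix $\varepsilon\in(0,\Delta/5)$ and $B\ge4$. The policy aims to keep $L_n$ servers idle. A negative $L_n$ means that it keeps a small queue instead.

**PROPOSITION 3.1.** *There are constants $C,\kappa>0$ with the following property. Suppose that either*

*(a) $L_n=-\log^2n$ and $d_n=C/n$, or*

*(b) $0\le L_n\le\log^2n$ and $d_n=C(1+L_n)$,*

*and that $d_n=o(c_n)$. Let $R^n=\sup_{t\le n^B}(\xi(t)+d_nt)$. Then, for all large $n$,*
$$V^n\le(h^*+\varepsilon)\,E\big(R^n-n(\Delta-5\varepsilon)\big)^++C\big(L_n^-+e^{-\kappa L_n^+}+n^{3-B}\big).\tag{4}$$

### 3.1. *A family of paces.*

Label as class 1 a nonexponential multispeed class, and let $\mathcal K$ be the set of the other multispeed classes. Define the linear functionals
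$$\mathsf x_i(f)=\lambda_i\int_0^\infty f\bar G_i\,da,\qquad\mathsf w_i(f)=\lambda_i\int_0^\infty fm_i\bar G_i\,da.$$
Since $m_1$ is not constant, there are smooth compactly supported functions $e,e'$ with
$$(\mathsf x_1,\mathsf w_1)(e)=(1,0),\qquad(\mathsf x_1,\mathsf w_1)(e')=(0,1).$$
For $i\in\mathcal K$, choose a smooth compactly supported $e_i\ge0$ with $\mathsf w_i(e_i)=1$, and put $b_i=\mathsf x_i(e_i)>0$.

Call a profile *regular* if each $p_{ij}$ is smooth, bounded away from zero, and equal to $\pi_{ij}$ at large ages. By Lemma A.1, there are regular profiles with values $w^0\le w^-+\varepsilon$ and $w^1\ge w^+-\varepsilon$. For $w\in[w^0,w^1]$, let $p^w$ be their convex combination with value $w$, and let $r^w$ be its pace. Note that $\mathsf x_i(r_i^w)=x_i^*$.

For $\theta=(w,x,\eta)$, with $x\in\mathbb R$ and $\eta\in\mathbb R^{\mathcal K}$, define $r_i=r_i(\cdot\,;\theta)$ by
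$$r_1=r_1^w+\Big(x-\sum_{i\in\mathcal K}b_i\eta_i\Big)e-\Big(\sum_{i\in\mathcal K}\frac{y_i}{y_1}\eta_i\Big)e',\qquad r_i=r_i^w+\eta_ie_i\quad(i\in\mathcal K).$$
For one-speed classes let $r_i=r_i^w$, which is a constant. Then
$$\sum_i\mathsf x_i(r_i)=|\nu|+x,\qquad\sum_iy_i\mathsf w_i(r_i)=w,\tag{5}$$
$$\mathsf x_i(r_i)=x_i^*+b_i\eta_i,\qquad\mathsf w_i(r_i)=\mathsf w_i(r^w_i)+\eta_i\qquad(i\in\mathcal K).\tag{6}$$

Let $\Theta$ be the product of $[w^0,w^1]$ and a closed cube around the origin, so small that all $r_i$ are bounded away from zero for $\theta\in\Theta$. Put
$$T_i(a;\theta)=\int_0^ar_i(s;\theta)\,ds,$$
and let $\alpha_i(\cdot\,;\theta)$ be the inverse function. The gradient $\nabla T_i(a)$ with respect to $\theta$ is bounded and does not depend on $\theta$. Finally, the *nominal shares* $\psi^w_{ij}=p^w_{ij}/(\mu_{ij}r_i^w)$ are bounded away from zero and satisfy
$$\sum_j\psi^w_{ij}=1,\qquad\sum_j\mu_{ij}\psi_{ij}^w=1/r_i^w.\tag{7}$$

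### 3.2. *The policy.*

There are two more parameters, $0<\rho\le\delta\le1$. We will first take $\delta$ small, then $\rho$ small, and then $n$ large. Constants implied by $O(\cdot)$ in expressions involving $\delta$ or $\rho$ do not depend on $\delta$, $\rho$, $n$ or time. Put $\underline w=w^0+\varepsilon$ and $\overline w=w^1-\varepsilon$, so that $\overline w-\underline w\ge\Delta-4\varepsilon$.

*Epochs.* Time is divided into epochs of length $\Lambda=n^B$, operated independently and in the same way. A share $1/n$ of one server in each station is set aside for a *reserve queue*. The customers still present at the end of an epoch join this queue, where they are served one at a time in order of entry. We describe the epoch $[0,\Lambda]$.

The scheduler simulates arrivals and requirements on $(-\infty,0)$ and treats these fictitious customers like real ones. A server assigned to a fictitious customer is in fact idle. In the rest of this section, all counts and workloads include fictitious customers and exclude the reserve queue.

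*Side customers.* Choose a class $i_*$, an interval $[a_*,a_{**}]$ of positive length and a number $\bar m>0$ such that
$$m_{i_*}\ge\bar m\ \text{ on }[a_*,a_{**}],\qquad h_{i_*}/(y_{i_*}\bar m)\le h^*+\varepsilon.\tag{8}$$
Let $(i_*,j_*)$ be basic. Each class-$i_*$ arrival is, independently with probability $\rho$, a *side customer*. It gets a whole server of station $j_*$ on arrival. While its age is in $[a_*,a_{**}]$, an independent alarm rings at rate one, at most once. There is also an independent Poisson *release clock* of rate $\rho n$.

Side customers can be kept, without service, in a *store*, which is empty at time 0. The rules use the coordinate $w(t)$ of a process $\theta(t)$ defined below.

1. If a customer's alarm rings when $w(t)\ge\overline w$, the customer enters the store.
2. If the release clock rings when $w(t)<\overline w$ and the store is nonempty, the customer stored longest gets a server of station $j_*$ and keeps it until completion.
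3. If the release clock rings when $w(t)<\underline w$ and the store is empty, a fictitious side customer of age $a_*$ is created and served in the same way.

*Ordinary customers.* All other customers are *ordinary*. They are served so that, until departure,
$$a_k(t)=\alpha_i(t-\tau_k;\theta(t)),\qquad\text{that is,}\qquad\dot a_k=\frac{1-\nabla T_i(a_k)\cdot\dot\theta}{r_i(a_k;\theta)}.\tag{9}$$
Let $X_i$ now denote the number of ordinary class-$i$ customers, and let $X_s$ be the number of side customers in service. Define
$$N_j'=N_j^n-1/n-X_s1_{\{j=j_*\}},\qquad U=\sum_iX_i-\sum_jN_j',\qquad D=U+L_n.$$
Fix a basic activity $(1,j_1)$. Let $\Psi$ be the unique solution, supported on the basic tree, of
$$\sum_j\Psi_{ij}=X_i-U^+1_{\{i=1\}},\qquad\sum_i\Psi_{ij}=N_j'-U^-1_{\{j=j_1\}}.\tag{10}$$
The process $\theta$ is continuous, starts at $(\underline w,0,0)$, and obeys
$$\dot x=-\delta\operatorname{sgn}D,\qquad\sum_{k\in i}\dot a_k=\sum_j\mu_{ij}\Psi_{ij}\quad(i\in\mathcal K\cup\{1\}).\tag{11}$$
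Here $\sum_{k\in i}$ runs over the ordinary class-$i$ customers present. In view of (9), the second part of (11) is a square linear system for $(\dot w,\dot\eta)$. For one-speed classes the same equation holds automatically.

*Stopping.* Let $\mathcal F_i$ be the finite set of bounded continuous functions of $(a,\theta)$ consisting of
$$1,\qquad 1/r_i,\qquad\chi_i/r_i,\qquad\psi_{ij}^w,$$
and the components of $\nabla T_i/r_i$ and $\chi_i\nabla T_i/r_i$. Let $\zeta$ be the first time at which $\theta$ reaches the boundary of $\Theta$, or one of the inequalities
$$X_s<C_1\rho n,\qquad\Big|\frac1n\sum_{k\in i}f(a_k,\theta)-\lambda_i\int_0^\infty fr_i\bar G_i\,da\Big|<C_1\rho\quad(i\in\mathcal I,\ f\in\mathcal F_i)\tag{12}$$
fails. The constant $C_1$, chosen in Step 3, does not depend on $\delta$ or $\rho$. The scheduler can observe $\zeta$. If $\zeta<\Lambda$, service outside the reserve queue stops until the epoch ends.

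### 3.3. *Proof of Proposition 3.1.*

*Step 1. The policy is well defined before $\zeta$, and*
$$|x|+|\eta|+|\dot w|+|\dot\eta|+|U|/n=O(\rho).\tag{13}$$

Write $\mathsf w_i$ for $\mathsf w_i(r_i(\cdot\,;\theta(t)))$. Fubini's theorem gives $\lambda_i\int\bar G_i\,\nabla T_i\cdot\dot\theta\,da=\dot{\mathsf w}_i$. Hence, by (9) and (12),
$$\frac1n\sum_{k\in i}\dot a_k=\lambda_i-\dot{\mathsf w}_i+O(\rho)(1+|\dot\theta|).\tag{14}$$
By (5) and (6), the vector $(\mathsf w_i)_{i\in\mathcal K\cup\{1\}}$ is an invertible affine function of $(w,\eta)$ and does not depend on $x$. For small $\rho$, therefore, (11) has a unique solution $\dot\theta$, and it is bounded. Between events, (11) is an ordinary differential equation with a smooth right-hand side.

By (5) and (12), $D/n=x+O(\rho)$. The first equation of (11) thus pushes $x$ toward zero whenever $|x|$ exceeds a fixed multiple of $\rho$. It follows that $x$, $D/n$ and $U/n$ are $O(\rho)$.

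Next, by (10),
$$\sum_{i,j}y_i\mu_{ij}\Psi_{ij}=\sum_{i,j}z_j\Psi_{ij}=n\big(y\cdot\lambda+O(\rho)\big).$$
Multiplying (14) by $y_i$, summing, and using (5) and (11), we obtain $\dot w=O(\rho)$.

Root the basic tree at class 1, and let $j(i)$ be the parent of $i\in\mathcal K$. Solve (10) starting from the leaves. The values of $\Psi$ on the edges below $i$ depend only on the data at the descendants of $i$, and $\Psi_{ij(i)}$ is $X_i$ minus the values on the edges from $i$ to its children. By (6), (11), (12) and (14),
$$\dot\eta_i=-\mu_{ij(i)}b_i\eta_i+O\Big(\rho+\sum_{i'\in\mathcal K\text{ below }i}|\eta_{i'}|\Big).$$
Induction from the leaves completes the proof of (13).

It remains to find shares that produce the speeds (9). By (10), (12) and (13),
$$\Psi_{ij}=n\psi_{ij}^*+O(\rho n),\qquad\sum_{k\in i}\psi_{ij}^w(a_k)=n\psi_{ij}^*+O(\rho n),\qquad\dot a_k=1/r_i^w(a_k)+O(\delta).$$
For a one-speed class take $\psi_{kj}=\Psi_{ij}/X_i$.

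For a multispeed class, the map $\Phi:\psi\mapsto(\sum_j\psi_j,\sum_j\mu_{ij}\psi_j)$, with $j$ ranging over its basic stations, has a linear right inverse $\Phi^{-1}$. Let $q=U^+1_{\{i=1\}}/X_i$, and put
$$\psi_{k}=\psi_{i}^w(a_k)+\Phi^{-1}\big(-q,\ \dot a_k-1/r_i^w(a_k)\big)+v,$$
where the common vector $v$ is chosen so that $\sum_{k\in i}\psi_{kj}=\Psi_{ij}$. Apply $\Phi$ and sum over $k$. By (7), (10) and (11), we get $\Phi v=0$. Thus $\Phi\psi_k=(1-q,\dot a_k)$.

Both corrections to the nominal shares are $O(\delta)$. For small $\delta$ the shares are therefore positive, and (1) holds. For small $\delta$ the function $t\mapsto\alpha_i(t-\tau_k;\theta(t))$ is also increasing. Consequently, for $\tau_k\le t\le\zeta$,
$$\text{ordinary customer }k\text{ is present at }t\iff S_k>\alpha_i(t-\tau_k;\theta(t)).\tag{15}$$

*Step 2. Control of the number of customers.* Before $\zeta$, the process $D$ moves by jumps $\pm1$, with total intensity at most $Cn$. Side customers contribute intensity $O(\rho n)$, and ordinary customers arrive at rate $n(|\lambda|+O(\rho))$.

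By Fubini's theorem, $\lambda_i\int\chi_i\bar G_i\,\nabla T_i\cdot\dot\theta\,da$ is the time derivative of $\mathsf x_i(r_i)$. Hence (5), (9) and (12) show that ordinary customers leave with intensity
$$\sum_i\sum_{k\in i}\chi_i(a_k)\dot a_k=n\big(|\lambda|-\dot x+O(\rho)\big).$$
The drift of $D$ is therefore $-\delta n\operatorname{sgn}D+O(\rho n)$. For small $\rho$, the drift of $|D|$ is at most $-\delta n/2$ when $|D|\ge1$.

Choose $\kappa>0$ small, depending on $\delta$. By Taylor expansion, the drift of $e^{\kappa|D|}$ is at most $-(\kappa\delta n/4)e^{\kappa|D|}+Cn$. Since $|D(0)|=O(\rho n)$ on $\{\zeta>0\}$, it follows that, for small $\rho$,
$$E\big[e^{\kappa|D(t)|};\,t<\zeta\big]\le C,\qquad t\ge1.\tag{16}$$
Apply (16) on a time grid of mesh $1/n$. W.o.p. no cell of the grid contains more than $\frac12\log^2n$ jumps. Thus, w.o.p.,
$$|D|\le\log^2n\quad\text{on }[1,\zeta\wedge\Lambda).\tag{17}$$

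The drift of $D^2$ is at most $-\delta n|D|+Cn$. Start its martingale part at time 1 and stop it at $\zeta$ or when (17) fails. It has jumps of order at most $\log^2n$, occurring at rate at most $Cn$. W.o.p. it therefore changes by at most $n$ on each unit interval. Hence, w.o.p., the integral of $|D|$ over each unit interval, intersected with $[1,\zeta\wedge\Lambda)$, is at most $C$.

Only basic activities are used, so unused capacity accumulates at rate $\dot I=z_{j_1}U^-+|z|/n$. In case (a), $U^-=0$ wherever (17) applies. In case (b), $U^-\le L_n+|D|$. Using (13) on $[0,1]$, we conclude that, with a suitable constant in the definition of $d_n$, w.o.p.
$$I(t)-I(s)\le d_n(t-s)+O(\rho n),\qquad0\le s\le t\le\zeta\wedge\Lambda.\tag{18}$$

*Step 3. Control of the workload.* Write $W=W_a+W_s$, where $W_s$ is the workload in the store. Let
$$R(t)=\sup_{0\le s\le t}\big[\xi(t)-\xi(s)+d_n(t-s)\big].$$
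We show that, w.o.p.,
$$\zeta>\Lambda\qquad\text{and}\qquad W_s(t)\le\big(R(t)-n(\Delta-5\varepsilon)\big)^+\quad(t\le\Lambda).\tag{19}$$

Attach to each ring of the release clock the remaining requirement of the customer it puts into service. If there is no such customer, attach an independent remaining requirement for age $a_*$. Given the history and the variables attached earlier, each attached variable has mean at least $\bar m$, and its tail is at most $\bar G_{i_*}(\cdot)/\bar G_{i_*}(a_{**})$. By successive quantile coupling, these variables are dominated by an i.i.d. sequence with finite moments that is independent of the clock.

The side customers in service are thus dominated by two infinite-server queues with arrival rates $O(\rho n)$, one fed by side arrivals and the other by the clock. By Lemma A.2, their number and their workload are $O(\rho n)$ on $[0,\zeta\wedge\Lambda]$, w.o.p.

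By (15), Lemma A.2 also applies to the ordinary customers. Hence we can choose $C_1$ so that, w.o.p., (12) holds with $C_1/2$ in place of $C_1$ on all of $[0,\zeta\wedge\Lambda]$. The same lemma and (5) give, on this interval,
$$W_a(t)=n\big(w(t)+O(\rho)\big).\tag{20}$$

A side customer is served at constant speed until its alarm rings. The remaining requirements at the alarms therefore form a compound Poisson process that does not depend on the control. W.o.p., the following hold for all $0\le s<t\le\Lambda$:

- $|\xi(t)-\xi(s)|\le n^{2/3}(1+t-s)$.
- The remaining requirements at the alarms in $(s,t]$ sum to at least $c_0\rho n(t-s)-n^{2/3}(1+t-s)$.
- The variables attached to the rings of the release clock in $(s,t]$ satisfy the same lower bound.

We work on the intersection of these events and the preceding ones, at times up to $\zeta\wedge\Lambda$. The increment of $W_a$ over an interval is that of $\xi+I$, minus the workload stored, plus the workload released or created.

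On an interval where $w\ge\overline w$, every alarm sends a customer to the store, and nothing is released or created. By (18) and the bounds above, $W_a$ increases by at most $O(\rho n)$ over such an interval, whatever its length. By (20), $w\le\overline w+O(\rho)$ at all times.

Similarly, $W_a$ decreases by at most $O(\rho n)$ over an interval on which nothing is stored and every ring of the clock is used. This applies when $w<\underline w$, so $w\ge\underline w-O(\rho)$ at all times. Together with (13), these bounds keep $\theta$ away from the boundary of $\Theta$ when $\rho$ is small. Hence $\zeta>\Lambda$.

Suppose that the store is nonempty at time $t$. If $w(t)<\overline w$, nobody has entered it since $w$ last equaled $\overline w$. It has then been nonempty since that time, and every ring has been used. Whether or not $w(t)<\overline w$, we obtain
$$W_a(t)\ge n(\overline w-O(\rho)).$$
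Now let $s\le t$ be the last time at which rule 3 created a customer, or $s=0$ if there is none. The store is empty at $s$, so $W(s)\le n(\underline w+O(\rho))$ by (20). Then (18) gives
$$W(t)\le n(\underline w+O(\rho))+R(t).$$
Subtracting the two bounds proves (19) for small $\rho$.

*Step 4. The cost.* Before $\zeta$, the holding cost outside the reserve queue is at most $h_1U^++h_{i_*}Q$, where $Q$ is the number of stored customers. For $t\ge1$, (16) gives
$$E[U^+(t);\,t<\zeta]\le C\big(L_n^-+e^{-\kappa L_n^+}\big).$$
Given the history at time $t$, the conditional mean of $W_s(t)$ is at least $y_{i_*}\bar mQ(t)$. By time reversal, $R(t)$ is stochastically smaller than $R^n$. Hence (8) and (19) give
$$E[h_{i_*}Q(t);\,t<\zeta]\le(h^*+\varepsilon)E\big(R^n-n(\Delta-5\varepsilon)\big)^++O(n^{-\infty}).$$
The expected cost on $[0,1]$ is $O(n)$, and that on $[\zeta\wedge\Lambda,\Lambda]$ is $O(n^{-\infty})$.

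Finally, consider the reserve queue. Lemma A.3 gives $E(R^n)^2=O(n^2)$. By (12), (19), (20), and the conditional Jensen inequality for $Q$, the number and the workload of the customers transferred at the end of an epoch have second moments $O(n^2)$. The batches are i.i.d., and the time needed to serve one has second moment $O(n^4)$.

By Kingman's bound [12], the mean wait of a batch is at most the variance of this service time divided by twice the difference between $\Lambda$ and its mean. This is $O(1)$, since $B\ge4$. The wait of a batch is independent of the batch itself, so each batch costs $O(n^3)$ in expectation. Dividing by $\Lambda$ gives (4). $\square$

## 4. Lower bounds and proofs of the main results.

The next proposition holds for every $\Delta\ge0$.

**PROPOSITION 4.1.** *Assume $c_n=O(\log n)$ and fix $\varepsilon\in(0,1/20)$. Put*
$$e_n=n^{2/3+4\varepsilon},\qquad h_n^*=\min_i\frac{h_i}{y_i(m_i^*\wedge n^\varepsilon)},\qquad R^n=\sup_{t\le n^2/2}\xi(t).$$
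*Then*
$$V^n\ge(1-o(1))\,h_n^*\,E(R^n-n\Delta-3e_n)^+-O(n^{-\infty}).$$

PROOF. Fix a policy and a time $t\ge n^2$, and let $\ell=n^{1/3}$. We count only the customers that arrive in $J=[t-n^2,t+2\ell]$, and regard service given to earlier customers as idleness. This can only decrease $Y$, and (2) remains valid for increments within $J$. All estimates below are uniform in the policy and in $t$. Let
$$\widetilde W=\sum_{k\text{ present}}y_{i(k)}m_{i(k)}(a_k)=\widetilde W_1+\widetilde W_2,$$
where the $k$th term has weight $\sum_j\psi_{kj}$ in $\widetilde W_1$ and the remaining weight in $\widetilde W_2$.

*Step 1. Probabilistic estimates.* For $q\ge1$, $p>1$ and $S$ with law $G_i$, Hölder's inequality gives
$$E[S^q\mid S>a]\le\big(E[S^{qp}]/\bar G_i(a)\big)^{1/p}.\tag{21}$$
Since $\bar G_i(S)$ is uniform and $p$ is arbitrary, $\sup_{a\le S}m_i(a)$ has finite moments of all orders. Thus, w.o.p., at most $Cn^3$ customers arrive in $J$, and each satisfies
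$$S_k\le n^\varepsilon,\qquad\sup_{a\le S_k}m_{i(k)}(a)\le n^\varepsilon.\tag{22}$$

Let $u_i^\pm$ and $v_{ij}^\pm$ be as in Lemma A.1. For $f(S)=S$ and for $f(S)=\int_0^Su_i^\pm(a)\,da$, w.o.p.,
$$\Big|\sum_{i(k)=i,\ s<\tau_k\le s'}f(S_k)-\lambda_i^n(s'-s)\int f\,dG_i\Big|\le n^{2/3+\varepsilon}\tag{23}$$
for all $i$ and all $[s,s']\subset J$ of length at most $\ell$. In particular, $\xi$ changes by $O(n^{2/3+\varepsilon})$ on any such interval.

Given the history at a fixed time $s$, the difference $W(s)-\widetilde W(s)$ is a sum of $|X(s)|\le C\widetilde W(s)$ independent centered terms. Let $A$ and $q$ be arbitrary. Outside an event of probability $O(n^{3-A})$, all ages satisfy $\bar G_{i(k)}(a_k)\ge n^{-A}$. In that case (21) bounds the $q$th conditional moments of the terms by $n^\varepsilon$ for large $n$. The Marcinkiewicz–Zygmund inequality therefore gives, w.o.p.,
$$|W(s)-\widetilde W(s)|\le n^\varepsilon\widetilde W(s)^{1/2}.\tag{24}$$
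By Fubini's theorem and Markov's inequality, w.o.p. the set of $s\in J$ at which (24) fails has measure at most $n^{-5}$. Both $W$ and $\widetilde W$ are $O(n^{3+\varepsilon})$, so this set is negligible in time integrals. We now work on the intersection of all these events.

*Step 2. The work held in service.* A *window* is an interval $[s,s+\ell]\subset J$, and $\langle\cdot\rangle$ denotes the time average over it. Call the window *moderate* if $W(s+\ell)\le n^{1+2\varepsilon}$. We claim that on a moderate window
$$\langle W\rangle=\langle\widetilde W\rangle+o(e_n),\qquad nw^--o(e_n)\le\langle\widetilde W_1\rangle\le nw^++o(e_n).\tag{25}$$

By (2) and (23), both $W$ and the increment of $I$ are at most $2n^{1+2\varepsilon}$ on the window. With (24), this gives the first assertion. It also shows that $\langle Z_j\rangle$, and $\langle\Psi_{ij}\rangle$ for nonbasic activities, are $O(n^{2/3+2\varepsilon})$.

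The balance of class-$i$ work and (23) give $\sum_j\mu_{ij}\langle\Psi_{ij}\rangle=n\lambda_i+O(n^{2/3+2\varepsilon})$. Solving the class and station equations from the leaves of the tree, we find
$$\langle\Psi_{ij}\rangle=n\psi_{ij}^*+O(n^{2/3+2\varepsilon}).\tag{26}$$

For basic activities, $m_i(a)\le\mu_{ij}(u_i^+(a)+v_{ij}^+)$. Multiply by $\psi_{kj}$ and sum over the class-$i$ customers. Bounding the nonbasic terms by (22) and (26), we obtain
$$\Big\langle\sum_{k,j}m_i(a_k)\psi_{kj}\Big\rangle\le\Big\langle\sum_ku_i^+(a_k)\dot a_k\Big\rangle+n\lambda_i\sum_j\pi_{ij}v_{ij}^++O(n^{2/3+3\varepsilon}).$$
The integral of $\sum_ku_i^+(a_k)\dot a_k$ over the window equals the sum of $\int_0^{S_k}u_i^+$ over the arrivals in the window, plus two boundary terms of the form $\pm\sum_k\int_{a_k}^{S_k}u_i^+$. By (22), each boundary term is $O(n^\varepsilon W)=O(n^{1+3\varepsilon})$. Hence, by (23),
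$$\Big\langle\sum_ku_i^+(a_k)\dot a_k\Big\rangle=n\lambda_i\int u_i^+\bar G_i\,da+O(n^{2/3+3\varepsilon}).$$
Multiply by $y_i$, sum over $i$ and use (30). This gives the upper bound in (25). The lower bound follows in the same way from $u_i^-$ and $v_{ij}^-$.

*Step 3. Conclusion.* Every window contains a time at which $W\ge nw^--e_n$. For a moderate window this follows from (25), and for any other window we can take its right endpoint. Apply this to the windows $[s-\ell,s]$ with $t-n^2/2\le s\le t$. By (2) and (23),
$$W\ge nw^-+R-2e_n\ \text{ on }[t,t+\ell],\qquad\text{where }R=\sup_{t-n^2/2\le s\le t}(\xi(t)-\xi(s)).$$
The variable $R$ has the law of $R^n$.

If $[t,t+\ell]$ is moderate, (25) gives $\langle\widetilde W_2\rangle\ge R-n\Delta-3e_n$. Also $h\cdot Y\ge h_n^*\widetilde W_2$ by (22).

If it is not moderate, then $W\ge n^{1+2\varepsilon}/2$ on $[t+\ell,t+2\ell]$. By (22), and since there are $O(n)$ servers, $h\cdot Y\ge c_0n^{1+\varepsilon}$ on that interval.

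The sequence $h_n^*$ is bounded, and $R\le n^{1+\varepsilon/4}$ w.o.p. by Lemma A.3. In both cases, therefore, w.o.p.
$$\frac1\ell\int_t^{t+\ell}h\cdot Y\,ds+\frac{n^{-\varepsilon/2}}\ell\int_{t+\ell}^{t+2\ell}h\cdot Y\,ds\ge h_n^*(R-n\Delta-3e_n)^+.$$
Take expectations and average over $t$. $\square$

PROOF OF THEOREM 2.2. Proposition 3.1, case (a), and Lemma A.3 give
$$\limsup_n\frac{V^n}n\le(h^*+\varepsilon)\frac{\sigma^2}{2c}\exp\Big(-\frac{2c(\Delta-5\varepsilon)}{\sigma^2}\Big).$$
Let $\varepsilon\downarrow0$. The matching lower bound follows from Proposition 4.1 and Lemma A.3, since $h_n^*\ge h^*$ and $e_n=o(n)$. $\square$

PROOF OF THEOREM 2.1. In part (i), the same three results and the bound $h_n^*\ge c_0n^{-\varepsilon}$ give
$$n^{1-\varepsilon-2\gamma\Delta/\sigma^2+o(1)}\le V^n\le n^{1-2\gamma(\Delta-5\varepsilon)/\sigma^2+o(1)}+C\log^2n.$$
Let $\varepsilon\downarrow0$.

In part (ii), use case (b) of Proposition 3.1 with $L_n=\sqrt{\log n}$, so that $d_n=o(c_n)$. Choose $\varepsilon$ so small that $\liminf2c_n(\Delta-5\varepsilon)/(\sigma^2\log n)>1$. By Lemma A.3, every term of (4) tends to zero. $\square$

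PROOF OF THEOREM 2.3. Use case (b) with $L_n=\log^2n$. By Lemma A.3, the right-hand side of (4) is $O(n^{3-B})$, and $B$ is arbitrary.

For the second assertion, take the epoch longer than the required interval. By (17) and (19), w.o.p. $U\le0$ on $[1,\Lambda)$. By Lemma A.3 and a union bound, w.o.p. $R(t)\le n(\Delta-5\varepsilon)/2$ at all integer times $t\le\Lambda$. Between consecutive integers $R$ increases by $O(n^{2/3})$, w.o.p. Thus the store stays empty, by (19). The reserve queue is empty during the first epoch. $\square$

PROOF OF THEOREM 2.4. Since $\Delta=0$, each class is one-speed or exponential. We show that the workload then stays close to a constant unless the queues are large.

We may assume $V^n\le n$. Take a policy with cost at most $V^n+1$, and put $\omega=V^n+1+\sqrt n$. There is an interval of length $n^2$ such that $E|Y|$ is at most $C\omega$ both on average over it and at its right endpoint. Relabel this interval as $[0,n^2]$ and, as before, count only the customers that arrive in it. W.o.p. all their requirements are at most $n^{\varepsilon/2}$. Write
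$$\|f\|=n^{-2}\int_0^{n^2}E|f(s)|\,ds.$$
By (2), $EI(n^2)=EW(n^2)+c_nn^2=O(n^{5/2})$. Hence
$$\|Y_i\|\le C\omega,\qquad\|Z_j\|\le C\omega,\qquad\|\Psi_{ij}\|\le C\omega\ \text{ for nonbasic }(i,j).\tag{27}$$
Let $W_i$ be the total remaining requirement of class $i$.

Suppose that $i$ is a one-speed class, with speed $\mu_i$. Compare it with the infinite-server queue in which the same customers are served at speed $\mu_i$ from arrival. Let $g_k$ be the integral of $1-\sum_{j:(i,j)\text{ basic}}\psi_{kj}$ over the stay of customer $k$ in $[0,n^2]$. While the customer is present, $|a_k(s)-\mu_i(s-\tau_k)|\le Cg_k$.

It follows that the customer is present in exactly one of the two systems for a time at most $Cg_k$. Its two remaining requirements differ by at most $S_k\wedge Cg_k$, for a time at most $C(S_k+g_k)$. The time integral of this difference is thus at most $CS_kg_k$.

By (27), $E\sum_kg_k\le Cn^2\omega$. In the infinite-server queue, the number of customers and the remaining work have standard deviations $O(\sqrt n)$. Their means differ from the stationary ones by functions with integral $O(n)$. Therefore, for a constant $w_i$,
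$$\|X_i-nx_i^*\|\le C\omega,\qquad\|W_i-nw_i\|\le Cn^{\varepsilon/2}\omega.\tag{28}$$

We extend (28) to the exponential classes by induction from the leaves. Root the basic tree at a station, and let $j(i)$ be the parent of class $i$. Solving for $\Psi$ from the leaves, and using (27) and the induction hypothesis, we get
$$dX_i=-\mu_{ij(i)}(X_i-nx_i^*)\,ds+f_i\,ds+d\mathcal M_i.$$
Here $\|f_i\|\le C\omega$, and $\mathcal M_i$ is a martingale whose predictable quadratic variation grows at rate $O(n)$. Variation of constants gives the first bound in (28). The second follows with $w_i=1$, because, given the history, $W_i$ has mean and variance equal to $X_i$.

Thus $\|W-nw\|\le Cn^{\varepsilon/2}\omega$, with $w=\sum_iy_iw_i$. Let $u=n/c_n^2=O(n)$. By (2),
$$(\xi(s+u)-\xi(s))^+\le|W(s+u)-nw|+|W(s)-nw|.$$
The increment $\xi(s+u)-\xi(s)$ has mean $-n/c_n$ and variance $(1+o(1))\sigma^2n^2/c_n^2$. Since $nu\to\infty$, the central limit theorem shows that its positive part has mean at least $c_0n/c_n$. Averaging over $s\in[0,n^2-u]$ gives $n/c_n\le Cn^{\varepsilon/2}\omega$, which implies the result. $\square$

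## APPENDIX

**LEMMA A.1.** *The values $w^\pm$ are attained, (3) holds, and the values of regular profiles are dense in $[w^-,w^+]$. There are constants $v_{ij}^\pm$ and functions $u_i^\pm$, with $|u_i^\pm|\le C(1+m_i)$, such that*
$$u_i^-(a)+v_{ij}^-\le m_i(a)/\mu_{ij}\le u_i^+(a)+v_{ij}^+\quad\text{for basic }(i,j),\tag{29}$$
$$\sum_iy_i\lambda_i\Big(\int u_i^\pm\bar G_i\,da+\sum_j\pi_{ij}v_{ij}^\pm\Big)=w^\pm.\tag{30}$$

PROOF. This is the classical rearrangement inequality together with its dual. Fix $i$ and number its basic stations $1,\dots,d$ so that $t_l=1/\mu_{il}$ is nondecreasing. For $l<d$ put $q_l=M_i(\pi_{i1}+\dots+\pi_{il})$, and let $q_0=0$ and $q_d=\infty$. Define
$$v_{i1}^+=0,\qquad v_{i,l+1}^+=v_{il}^++q_l(t_{l+1}-t_l),\qquad u_i^+=\max_l(m_it_l-v_{il}^+).$$
The upper bound in (29) holds. Thus every profile satisfies
$$\int m_ir_i\bar G_i\,da\le\int u_i^+\bar G_i\,da+\sum_l\pi_{il}v_{il}^+.$$
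The maximum defining $u_i^+$ is attained at $l$ whenever $q_{l-1}\le m_i\le q_l$. By splitting ties, we can find a profile that uses station $l$ only at such ages. For this profile equality holds, and both sides equal $\int_0^1M_i(u)P_i(u)\,du$.

Applying the same argument to the numbers $-1/\mu_{ij}$ gives $u_i^-$, $v_{ij}^-$ and the minimum $\int_0^1M_i(u)P_i(1-u)\,du$. This proves (3), (29) and (30).

For the density statement, mix a given profile with a small multiple of the constant profile $\pi$, so that it is bounded away from zero. Approximate the result in $L^1((1+m_i)\bar G_i\,da)$ by smooth probability vectors that keep a fixed positive lower bound and equal $\pi$ at large ages. The errors in the integrals $\int p_{ij}\bar G_i\,da$ are small and sum to zero over $j$. They are removed by adding small multiples of one fixed smooth compactly supported function. $\square$

**LEMMA A.2.** *Let $(\tau_k,S_k)$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\lambda^n\,d\tau\,G(dS)$, where $\lambda^n/n\to\lambda$ and $G$ has finite moments of all orders. Let $\Theta$ be compact. Let $r(a;\theta)$ and $f(a,\theta)$ be bounded and continuous, with $r$ bounded away from zero, and let $\alpha(\cdot\,;\theta)$ be the inverse of $a\mapsto\int_0^ar(s;\theta)\,ds$. Fix $\rho,B>0$. Then, w.o.p., for all $t\in[0,n^B]$ and $\theta\in\Theta$,*
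$$\Big|\frac1n\sum_kf(a_k,\theta)-\lambda\int fr\bar G\,da\Big|\le\rho,\qquad\Big|\frac1n\sum_k(S_k-a_k)-\lambda\int r(a;\theta)E(S-a)^+da\Big|\le\rho.$$
*Here $a_k=\alpha(t-\tau_k;\theta)$, the sums run over the $k$ with $\tau_k\le t$ and $a_k<S_k$, and $S$ has law $G$.*

PROOF. By stationarity and a union bound, it suffices to treat $t\in[0,1]$. Each sum has the form $\sum_kF_{t,\theta}(\tau_k,S_k)$. The substitution $a=\alpha(t-\tau;\theta)$ shows that the integral of $F_{t,\theta}$ against $d\tau\,G(dS)$ is the integral in the statement.

All the functions $F_{t,\theta}$ are dominated by $C(1+S)1_{\{-CS\le\tau\le1\}}$, every power of which is integrable. For each $(t,\theta)$ and almost every $(\tau,S)$, the map $(t',\theta')\mapsto F_{t',\theta'}(\tau,S)$ is continuous at $(t,\theta)$.

By dominated convergence and compactness, $[0,1]\times\Theta$ is covered by finitely many neighborhoods on each of which the supremum and the infimum of $F$ are as close in $L^1$ as we wish. W.o.p. the Poisson sums of these finitely many functions are within $n^{2/3}$ of their means. $\square$

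**LEMMA A.3.** *Let $d_n=o(c_n)$ and $n^2/2\le H_n\le n^B$, and put $R=\sup_{t\le H_n}(\xi(t)+d_nt)$. Then $ER^2=O(n^2)$. Moreover, there are numbers $\kappa_n=(1+o(1))2c_n/\sigma^2$ such that, uniformly in $x\ge0$,*
$$P(R>nx)\le e^{-\kappa_nx}+O(n^{-\infty}),\qquad E(R-nx)^+=(1+o(1))\frac n{\kappa_n}e^{-\kappa_nx}+O(n^{-\infty}).$$

PROOF. We use the Cramér–Lundberg martingale. Let $\xi'$ be obtained from $\xi(t)+d_nt$ by truncating all requirements at $n^{1/4}$. The two processes agree on $[0,H_n]$ w.o.p., and their drifts differ by $O(n^{-\infty})$. Uniformly for $0<s\le Cn^{-1/2}$,
$$\varphi(s):=\log Ee^{s\xi'(1)}=-(1+o(1))c_ns+(1+o(1))n\sigma^2s^2/2.$$
Hence $\varphi$ has a positive zero $\kappa_n/n$, with $\kappa_n$ as stated.

Let $R'=\sup_{t\ge0}\xi'(t)$. Stop the martingale $\exp(\kappa_n\xi'/n)$ when $\xi'$ first exceeds $nx$. The overshoot is at most $Cn^{1/4}$, so
$$e^{-\kappa_n(x+Cn^{-3/4})}\le P(R'>nx)\le e^{-\kappa_nx}.$$
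Since $\kappa_n$ is bounded away from zero and is $O(\sqrt n)$, all the assertions hold for $R'$.

At $s=\kappa_n/(2n)$ we have $\varphi(s)\le-c_0/n$. The maximal inequality for nonnegative supermartingales gives
$$P\Big(\sup_{t\ge H_n}\xi'(t)\ge0\Big)\le e^{-c_0H_n/n}.$$
Thus $R=R'$ w.o.p. Both variables have polynomially bounded fourth moments, and the lemma follows. $\square$
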